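\documentclass[11pt,letterpaper]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage}

\newcommand{\tG}{\widetilde{G}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\NP}{\mathcal{NP}}
\newcommand{\BPQP}{\mathcal{BPQP}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\OPTLC}{\operatorname{OPT}_{\mathrm{LC}}}
\newcommand{\val}{\operatorname{value}}
\newcommand{\MAXQAP}{\textsc{MaxQAP}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{ruled}[1]
 {\par\bigskip\hrule\nopagebreak\medskip\noindent\textbf{#1}\par\nopagebreak\smallskip}
 {\par\medskip\hrule\bigskip}

\title{Maximum Quadratic Assignment Revisited:\\
\large Hardness by a Union Bound and\\
\large LP Rounding by the AM--GM Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
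We give a short proof of the theorem of Makarychev, Manokaran and Sviridenko
that, if $\NP\not\subset\BPQP$, the maximum quadratic assignment problem has no
$2^{\log^{1-\varepsilon}n}$-approximation for any $\varepsilon>0$. Our reduction
draws a random list of edges. By reading the list in both directions, we obtain
soundness from a union bound, without a concentration inequality.

We also give a short proof of their $O(\sqrt n)$ bound for rounding the
Adams--Johnson linear program, including its deterministic version.
\end{abstract}

\section{Introduction}

The input of the Maximum Quadratic Assignment Problem (\MAXQAP) is a pair
$\Gamma=(G,H)$ of $n$-vertex graphs $G=(V_G,w_G)$ and $H=(V_H,w_H)$ with
symmetric nonnegative weights.\footnote{Graphs have no loops. Loops would only
add a linear assignment problem to the objective. That problem can be solved
exactly, and taking the better of the two solutions increases an approximation
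ratio by at most~$1$.} The task is to find a bijection $\varphi:V_G\to V_H$ that
maximizes
\[
\val(\Gamma,\varphi)=\sum_{u,v\in V_G}w_G(u,v)\,w_H(\varphi(u),\varphi(v)).
\]
This objective goes back to Koopmans and Beckmann~\cite{KB}. For unweighted
graphs it is twice the number of edges of $G$ that $\varphi$ \emph{preserves},
that is, sends to edges of $H$. Densest $k$-Subgraph and the maximum traveling
salesman problem are special cases.

\medskip
{\bf Previous Results.}
Nagarajan and Sviridenko~\cite{NS} gave an $O(\sqrt n\log^2n)$-approximation
algorithm. They also showed that the linear program of Adams and
Johnson~\cite{AJ} has integrality gap $\Omega(\sqrt n/\log n)$. Makarychev,
Manokaran and Sviridenko~\cite{MMS} proved that a
$2^{\log^{1-\varepsilon}n}$-approximation would put $\NP$ in $\BPQP$
(bounded-error randomized quasipolynomial time), and that the linear program can
be rounded with a loss of $O(\sqrt n)$. We are not aware of a later
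simplification of either proof.

The hardness proof in~\cite{MMS} builds two correlated random graphs from a
Label Cover instance. The value of a fixed map is then a quadratic polynomial in
the random edges. The proof bounds the mean of this polynomial, bounds its
Lipschitz constant, applies McDiarmid's inequality, and takes a union bound over
maps. A second concentration bound controls the number of edges. A similar
dependence arises in proving that random graphs are robustly asymmetric. There,
O'Donnell, Wright, Wu and Zhou~\cite{OWWZ} group potential edges into disjoint
pairs, and Feige~\cite{Feige} exposes the edges one at a time and applies
Azuma's inequality.

\medskip
{\bf Our Results.}
Our main contribution is a simpler proof of the hardness theorem, with the same
factor and the same assumption (Theorem~\ref{thm:hard}). It quotes only the
standard hardness of Label Cover, which is also the starting point
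of~\cite{MMS}. We take from~\cite{MMS} the idea of copying a random sparse
blow-up into the label-extended graph, the decoding by random representatives,
and the union bound over maps. We change the sampling, which now produces a list
of edges of fixed length, and the treatment of the dependence between the two
graphs. Since the list can be reversed, it suffices to compare each edge with
the part of the second graph built so far. The proof then needs no estimate of a
mean, no Lipschitz bound, and neither of the two concentration bounds.

We also simplify the algorithmic theorem (Theorems~\ref{thm:round}
and~\ref{thm:det}). The analysis in~\cite{MMS} splits the edges into heavy and
light ones, and uses random bipartitions, decompositions of fractional
matchings, and two lemmas on collisions. A different algorithm is needed for
de-randomization. We keep their three ways of placing a vertex: by its LP
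marginal, uniformly, or by its LP distribution conditioned on a neighbor. We
choose that neighbor with probability proportional to the edge weight, and this
lets the AM--GM inequality replace the heavy/light split. Collisions are handled
by the standard method of scaling down and discarding conflicts (see,
e.g.,~\cite{BKNS}). The same analysis yields the deterministic algorithm.

\section{Hardness of Approximation}

All graphs in this section are simple and unweighted, and logarithms are binary.
We let the first graph of a \MAXQAP{} instance be smaller than the second, and we
maximize the number of edges preserved by an injective map. Padding the first
graph with isolated vertices turns this into an ordinary instance.

\begin{definition}[Label Cover]
An instance $\Upsilon=((V,E),\pi,[k])$ is a graph with $E\neq\varnothing$,
together with a relation $\pi_{uv}\subseteq[k]\times[k]$ for each edge
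$\{u,v\}$, where $\pi_{vu}$ is the transpose of $\pi_{uv}$. A labeling
$\Lambda:V\to[k]$ satisfies $\{u,v\}$ if $(\Lambda(u),\Lambda(v))\in\pi_{uv}$.
The largest fraction of edges satisfied by one labeling is $\OPTLC(\Upsilon)$.
\end{definition}

We use the PCP theorem and parallel repetition in the following standard form.

\begin{theorem}[\cite{ALMSS,AS,Raz}]\label{thm:lc}
Given a 3CNF formula of size $m$ and an integer $\ell\ge1$, one can construct in
time $m^{O(\ell)}$ a Label Cover instance $\Upsilon$ with
$|V|,k\le m^{O(\ell)}$, such that $\OPTLC(\Upsilon)=1$ if the formula is
satisfiable and $\OPTLC(\Upsilon)\le2^{-\ell}$ otherwise.
\end{theorem}

The reduction makes $N$ copies of every vertex and samples $M$ of the resulting
copies of edges. These form the first graph. The second graph contains every
sampled edge once for each accepted way of labeling its ends. We take $M$ well
below $N^2$, so that a new edge is unlikely to be mapped onto a labeled version
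of an old one. We take $M$ well above $N$, so that we can afford a union bound
over all maps.

\begin{ruled}{Hardness Reduction}
\noindent\textbf{Input:} $\Upsilon=((V,E),\pi,[k])$ and a number
$\delta\in(0,1)$.

\smallskip
\noindent\textbf{Output:} Graphs $\tG$ on $U=V\times[N]$ and $\tH$ on
$U\times[k]$.

\smallskip
\noindent\textbf{Parameters:} $s=\max\{|V|,k,\lceil1/\delta\rceil\}$, \ $N=s^6$,
\ $M=s^9$.
\begin{itemize}
\item Let $\Omega$ be the set of all pairs $e=\{(u,i),(v,j)\}$ with
$\{u,v\}\in E$ and $i,j\in[N]$. The set of \emph{lifts} of such a pair is
\[
L(e)=\bigl\{\{(u,i,x),(v,j,y)\}:(x,y)\in\pi_{uv}\bigr\}.
\]
\item Draw $e_1,\dots,e_M$ from $\Omega$ uniformly without replacement.
\item Give $\tG$ the edge set $\{e_1,\dots,e_M\}$, and give $\tH$ the edge set
$L(e_1)\cup\dots\cup L(e_M)$.
\end{itemize}
\end{ruled}

The running time is polynomial in $s$. Since $s\ge2$, $\delta\ge1/s$ and
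$|\Omega|\ge N^2=s^{12}$, we have
\begin{equation}\label{eq:param}
|U|\le s^7\le\delta|\Omega|,\qquad
k^2M\le s^{11}\le\delta|\Omega|,\qquad
M\le|\Omega|/4 .
\end{equation}

\begin{lemma}[Completeness]\label{lem:comp}
If $\OPTLC(\Upsilon)=1$, then some injective map preserves all $M$ edges
of~$\tG$.
\end{lemma}
\begin{proof}
If $\Lambda$ satisfies every edge, then $(u,i)\mapsto(u,i,\Lambda(u))$ sends
each $e_t$ to a member of $L(e_t)$.
\end{proof}

\begin{lemma}[Soundness]\label{lem:sound}
If $\OPTLC(\Upsilon)\le\delta$, then with probability at least $1-2^{-s}$ every
injective map $\varphi:U\to U\times[k]$ preserves fewer than $48\delta M$ edges
of $\tG$.
\end{lemma}
\begin{proof}
Call a position $t\in[M]$ \emph{backward} for $\varphi$ if
$\varphi(e_t)\in L(e_{t'})$ for some $t'\le t$, and \emph{forward} if this holds
for some $t'\ge t$. The position of every preserved edge is backward or forward.
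Reversing the list $e_1,\dots,e_M$ exchanges the two notions and does not change
the distribution of the list. So it suffices to count backward positions.

Fix $\varphi$ and write $\varphi(a)=(f(a),\lambda(a))$, with $f(a)\in U$ and
$\lambda(a)\in[k]$. Condition on $e_1,\dots,e_{t-1}$. If the choice $e_t=e$
makes $t$ backward, then $e$ is of one of three kinds.
\begin{enumerate}
\item \emph{$\varphi(e)\in L(e_1)\cup\dots\cup L(e_{t-1})$.} This union has at
most $k^2M$ members. As $\varphi$ is injective, there are at most $k^2M$
such~$e$.
\item \emph{$\varphi(e)\in L(e)$, and $f$ swaps the ends of $e$.} Then
$e=\{a,f(a)\}$ for some $a\in U$, so there are at most $|U|$ such~$e$.
\item \emph{$\varphi(e)\in L(e)$, and $f$ fixes both ends of $e$.} There are at
most $\delta|\Omega|$ such~$e$. To see this, choose independent uniform indices
$i_u\in[N]$ and label each $u\in V$ by $\lambda(u,i_u)$. For a uniform edge
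$\{u,v\}\in E$, the pair $\{(u,i_u),(v,i_v)\}$ is uniform in $\Omega$. Whenever
this pair is of the third kind, the labeling satisfies $\{u,v\}$, and that has
probability at most $\OPTLC(\Upsilon)\le\delta$.
\end{enumerate}
By~\eqref{eq:param}, these are at most $3\delta|\Omega|$ of the at least
$\frac34|\Omega|$ equally likely choices for $e_t$. Hence $t$ is backward with
conditional probability at most $4\delta$.

Whether $t$ is backward depends only on $e_1,\dots,e_t$. Therefore any $r$ given
positions are all backward with probability at most $(4\delta)^r$. Take
$r=\lceil24\delta M\rceil\ge24s^8$. The number of maps $\varphi$ is at most
$(s^8)^{s^7}\le2^{8s^8}\le2^{r/3}$. By the union bound, some injective map has
at least $r$ backward positions with probability at most
\[
2^{r/3}\binom Mr(4\delta)^r\le2^{r/3}\left(\frac{12\delta M}{r}\right)^r
\le2^{-2r/3}.
\]
The same bound holds for forward positions. So, except with probability
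$2\cdot2^{-2r/3}\le2^{-s}$, every injective map preserves at most
$2(r-1)<48\delta M$ edges.
\end{proof}

\begin{theorem}\label{thm:hard}
Let $\varepsilon>0$. If a polynomial-time algorithm approximates \MAXQAP{} on
unweighted $n$-vertex graphs within a factor of $2^{\log^{1-\varepsilon}n}$,
then $\NP\subset\BPQP$.
\end{theorem}
\begin{proof}
We may assume $\varepsilon<1$. Given a 3CNF formula of size $m$, apply
Theorem~\ref{thm:lc} with $\ell=\lceil\log^{1/\varepsilon}m\rceil$, and then the
reduction with $\delta=2^{-\ell}$. Run the algorithm on $(\tG,\tH)$ and accept
if its map preserves at least $48\delta M$ edges. This takes time $m^{O(\ell)}$,
which is quasipolynomial.

By Lemma~\ref{lem:sound}, an unsatisfiable formula is accepted with probability
at most $2^{-s}\le1/4$. Suppose the formula is satisfiable. The instance has
$n\le s^8\le m^{O(\ell)}$ vertices, so $\log n=O(\ell^{1+\varepsilon})$ and
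$\log^{1-\varepsilon}n=O(\ell^{1-\varepsilon^2})=o(\ell)$. By
Lemma~\ref{lem:comp}, the algorithm's map preserves at least $2^{-o(\ell)}M$
edges. For large $m$ this exceeds $48\delta M$, and we accept.
\end{proof}

\section{LP Relaxation and Approximation Algorithm}

We round the relaxation of Adams and Johnson~\cite{AJ} in the weaker form, also
considered in~\cite{MMS}, in which the marginal constraints are inequalities.
Our bounds therefore apply to both forms. A bijection $\varphi$ gives a feasible
solution of the same value: let $x_{up}$ indicate that $\varphi(u)=p$, and let
$y_{upvq}=x_{up}x_{vq}$. Below, $u,v$ range over $V_G$ and $p,q$ over $V_H$.

\begin{ruled}{LP Relaxation}
\noindent Maximize $LP(x,y)=\sum_{u,v,p,q}w_G(u,v)\,w_H(p,q)\,y_{upvq}$ over
$x,y\ge0$ such that, for all values of the free indices,
\[
\sum_px_{up}\le1,\quad\ \sum_ux_{up}\le1,\quad\
\sum_uy_{upvq}\le x_{vq},\quad\ \sum_py_{upvq}\le x_{vq},\quad\
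y_{upvq}=y_{vqup}.
\]
\end{ruled}

By the symmetry of $y$, we also have $\sum_vy_{upvq}\le x_{up}$ and
$\sum_qy_{upvq}\le x_{up}$. Put $d(v)=\sum_uw_G(u,v)$, and read $0/0$ as $0$.
When the probabilities of a draw below add up to less than $1$, the draw fails
with the remaining probability. A rule that needs the result of a failed draw
proposes nothing.

\begin{ruled}{Approximation Algorithm}
\noindent Start from a feasible solution $(x,y)$.
\begin{enumerate}
\item Every $u\in V_G$ independently draws $a(u)\in V_H$, taking $p$ with
probability $x_{up}$.
\item Every $v\in V_G$ independently chooses one of the following rules, each
with probability $1/16$, and otherwise proposes nothing.
\begin{itemize}
\item[(A)] Propose $a(v)$.
\item[(B)] Propose a uniformly random vertex of $H$.
\item[(C)] Draw a \emph{parent} $u$ with probability $w_G(u,v)/d(v)$. With
$p=a(u)$, propose $q$ with probability $y_{upvq}/x_{up}$.
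\end{itemize}
\item Set $\varphi(v)=q$ whenever $v$ is the only vertex that proposes $q$.
Extend $\varphi$ to a bijection in any way.
\end{enumerate}
\end{ruled}

\subsection{Analysis of the Algorithm}

\begin{theorem}\label{thm:round}
The output satisfies $\Exp[\val(\Gamma,\varphi)]\ge LP(x,y)/(256\sqrt n)$. In
particular, rounding an optimal solution gives an $O(\sqrt n)$-approximation,
and the integrality gap is $O(\sqrt n)$.
\end{theorem}
\begin{proof}
Fix $u\ne v$ and $p\ne q$, and consider two disjoint events in which $u$
proposes $p$ and $v$ proposes $q$. In $\calE_1$, they do so with $u$ using
rule~(A) and $v$ using rule~(C) with parent $u$. In $\calE_2$, they do so with
$u$ using rule~(B) and $v$ using rule~(A). Then
\[
\Pr\{\calE_1\}=\frac1{256}\cdot\frac{w_G(u,v)}{d(v)}\,y_{upvq},\qquad
\Pr\{\calE_2\}=\frac1{256}\cdot\frac{x_{vq}}n .
\]
Let $K$ be the number of vertices other than $u,v$ that propose $p$ or $q$.

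Condition on an event $\calE_i$ of positive probability. This fixes one value
$a(u_0)=p_0$, where $(u_0,p_0)$ is $(u,p)$ or $(v,q)$. The other values of $a$
keep their distribution, and every vertex $t\notin\{u,v\}$ still performs Step~2
with fresh randomness. Under rule~(C) with a parent $u'\ne u_0$, such a vertex
proposes a given $z\in V_H$ with probability $\sum_{p'}y_{u'p'tz}\le x_{tz}$.
Adding the contributions of (A), (B), (C) with a parent other than $u_0$, and
(C) with parent $u_0$, we get
\[
\sum_{t\ne u,v}\Pr\{t\text{ proposes }z\mid\calE_i\}
\le\frac1{16}\sum_{t\in V_G}
\left(x_{tz}+\frac1n+x_{tz}+\frac{y_{u_0p_0tz}}{x_{u_0p_0}}\right)\le\frac14 .
\]
Taking $z=p$ and $z=q$ gives $\Exp[K\mid\calE_i]\le1/2$.

Let $Z_{upvq}$ equal $1-K$ on $\calE_1\cup\calE_2$ and $0$ elsewhere. It never
exceeds the indicator of the event $\{\varphi(u)=p,\ \varphi(v)=q\}$, and its
expectation is at least $\frac12(\Pr\{\calE_1\}+\Pr\{\calE_2\})$. Thus, for
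every outcome,
\begin{equation}\label{eq:Z}
\val(\Gamma,\varphi)\ \ge\ Z:=\sum_{u\ne v,\ p\ne q}w_G(u,v)\,w_H(p,q)\,Z_{upvq}.
\end{equation}
Now fix $p\ne q$ and a vertex $v$ with $d(v)>0$. Using
$x_{vq}\ge\sum_uy_{upvq}$ and then the AM--GM inequality,
\begin{align*}
512\sum_{u\ne v}w_G(u,v)\,\Exp[Z_{upvq}]
&\ge\sum_u\frac{w_G(u,v)^2}{d(v)}\,y_{upvq}+\frac{d(v)}n\,x_{vq}\\
&\ge\sum_u\left(\frac{w_G(u,v)^2}{d(v)}+\frac{d(v)}n\right)y_{upvq}
\ \ge\ \frac2{\sqrt n}\sum_uw_G(u,v)\,y_{upvq}.
\end{align*}
Multiply by $w_H(p,q)$ and sum over $v,p,q$. The terms with $p=q$ or $d(v)=0$
have weight zero, so $\Exp[Z]\ge LP(x,y)/(256\sqrt n)$.
\end{proof}

\subsection{De-randomized Algorithm}

The variable $Z$ provides a pessimistic estimator in the sense of
Raghavan~\cite{Rag}, so no new rounding scheme is needed.

\begin{theorem}\label{thm:det}
From $\Gamma$ and a feasible solution $(x,y)$, one can compute in deterministic
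polynomial time a bijection of value at least $LP(x,y)/(256\sqrt n)$.
\end{theorem}
\begin{proof}
Fix the values $a(u)$ one at a time, and then the outcome of Step~2 (rule,
parent and proposal) one vertex at a time. Each choice has $O(n^2)$ possible
outcomes, and we take one that maximizes the conditional expectation of $Z$. The
final value of $Z$ is at least $\Exp[Z]$, which suffices by~\eqref{eq:Z}.

To compute the conditional expectations, expand each $K$ as a sum of indicators.
Then $Z$ is a linear combination of $O(n^5)$ indicators, each determined by the
outcomes of Step~2 at three or fewer vertices. The conditional expectation of
such an indicator is a sum of polynomially many explicit terms: we enumerate
these outcomes and the at most six values of $a$ at these vertices and their
parents.
\end{proof}

\end{document}
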